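\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\theta^{\circ}}
\newcommand{\av}[1]{\langle #1\rangle_r}
\newcommand{\one}{\mathbf{1}}

\title{A sharp quantitative Gidas-Ni-Nirenberg theorem\\ for the anisotropic $p$-Laplacian in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a stability inequality with optimal exponents for the Gidas-Ni-Nirenberg theorem. It holds for the anisotropic $p$-Laplacian, for all $p>1$ and $N\ge2$, in every bounded open set, and for nonlinearities that are only measurable.

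The distance of a function from its symmetric rearrangement is bounded by the square root of the Saint-Venant deficit of the domain plus the $L^2$ error in the equation. The constant does not depend on the domain, and the structural condition on the nonlinearity that the method of Lions and Serra requires for $p<N$ is not needed.

In smooth domains we deduce an estimate in terms of the isoperimetric deficit, with the optimal exponent $1/2$.
\end{abstract}

\section{Introduction}

Gidas, Ni and Nirenberg~\cite{GNN} proved by moving planes that positive solutions of the Dirichlet problem for $-\Delta u=f(u)$ in a ball are radial when $f$ is Lipschitz. Lions~\cite{Lions} found another proof in the plane, based on the isoperimetric inequality and the Pohozaev identity, which allows $f$ to be discontinuous. Kesavan and Pacella~\cite{KP} and Serra~\cite{Serra} carried it over to the $p$-Laplacian in $\R^N$. For $p<N$ this proof needs the condition
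\begin{equation}\label{serra}
\phi\le f\le \frac{Np}{N-p}\,\phi\qquad\text{for some nonincreasing }\phi\ge0.
\end{equation}
Brock's continuous symmetrization~\cite{Brock} avoids~\eqref{serra} but, like moving planes, it relies on reflections. For anisotropic operators these are not available, and the symmetry theorem of Dipierro, Poggesi and Valdinoci~\cite{DPV} retains~\eqref{serra}.

Quantitative versions based on moving planes are due to Rosset~\cite{Rosset}, to Ciraolo, Cozzi, Perugini and Pollastro~\cite{CCPP} and to Gatti~\cite{Gatti}. Our starting point is the work of Dipierro, Gon\c{c}alves da Silva, Poggesi and Valdinoci~\cite{DGPV}. They bound the $L^1$ distance between a solution and its Schwarz rearrangement by an unspecified power of a deficit which dominates the isoperimetric one. Their domain is $C^2$, and $f$ is Lipschitz, bounded away from zero and subject to a condition of type~\eqref{serra}. They indicate the anisotropic case as a further goal. Ciraolo and Li~\cite{CL} treat discontinuous $f$ and Lipschitz domains, again with an unspecified power and a condition of type~\eqref{serra}. Their constant depends on a trace constant of the domain and on a bound for the gradient on the boundary. Both papers build on~\cite{CEFT}. A nonlocal analogue is given in~\cite{BP}.

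Here we obtain the optimal exponent, remove~\eqref{serra} and all regularity of the domain, and allow anisotropic operators. The same inequality also covers perturbations of the equation.
\medskip

We now describe the setting. Let $N\ge2$ and $p\in(1,\infty)$. Let $H$ be a norm on $\R^N$ which is smooth away from the origin, with $D^2(H^2)$ positive definite there. We write $\|\cdot\|$ for the dual norm, $B_r:=\{\|x\|<r\}$ for the Wulff balls, and
$$\Delta_p^Hu:=\Div a(\nabla u),\qquad a(\xi):=H(\xi)^{p-1}\nabla H(\xi).$$
Let $\Omega$ be a bounded open set, normalized by $|\Omega|=|B_1|$. Its torsion function $\psi_\Omega\in W^{1,p}_0(\Omega)$ solves $-\Delta_p^H\psi_\Omega=1$, and its Saint-Venant deficit is
$$\delta(\Omega):=\int_{B_1}\psi_{B_1}\,dx-\int_\Omega\psi_\Omega\,dx\ \ge0 .$$
Given $\Lambda\ge1$, we call $u\in W_0^{1,p}(\Omega)$ \emph{$\Lambda$-admissible} if $h:=-\Delta_p^Hu$ is a function such that
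\begin{equation}\label{adm}
0<h\le\Lambda\ \text{ a.e. in }\Omega,\qquad \int_{\{u>t\}}h\,dx\ge\frac{|\{u>t\}|}{\Lambda}\ \text{ for all }t\ge0.
\end{equation}
Every solution of
\begin{equation}\label{problem}
-\Delta_p^Hu=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with $f$ Borel and $1/\Lambda\le f\le\Lambda$, is admissible. If $f$ is nondecreasing, the second condition in~\eqref{adm} has to be checked only for $t=0$, so bounded solutions with power nonlinearities are covered too.

We extend $u$ by zero. We denote by $u^*$ the nonincreasing function of $\|x\|$ with the same distribution as $u$, see~\cite{AFTL}. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded open set with $|\Omega|=|B_1|$. There is a point $x_0$ such that, for every $\Lambda$-admissible $u$ and every Borel function $f$,
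\begin{equation}\label{mainineq}
\begin{split}
&\|u-u^*(\cdot-x_0)\|_{L^2(\R^N)}+\|\nabla u-\nabla u^*(\cdot-x_0)\|_{L^1(\R^N)}
+\Big(\int_{\R^N}\big(H(\nabla u)^p-H(\nabla u^*)^p\big)dx\Big)^{1/2}\\
&\qquad\le C\Big(\delta(\Omega)^{1/2}+\|\Delta_p^Hu+f(u)\|_{L^2(\Omega)}\Big),
\end{split}
\end{equation}
where $C$ depends only on $N$, $p$, $H$ and $\Lambda$.
\end{theorem}

The set $\Omega$ may be disconnected and may have holes, cracks or long tentacles. For solutions of~\eqref{problem} the last term vanishes. For the equations $-\Delta_p^Hu=k(x)f(u)$, of the type considered in~\cite{CCPP,Gatti}, it gives a bound which is linear in the $L^2$ distance of $k$ from a constant. (Those papers estimate the asymmetry in the uniform norm, which we do not.)

Let $D(\Omega)$ be the anisotropic isoperimetric deficit, defined in Section~\ref{sec2}.

\begin{theorem}\label{iso}
Let $\Omega$ be a bounded $C^2$ domain with $|\Omega|=|B_1|$, and let $|\nabla\psi_\Omega|\le L$ on $\partial\Omega$. Then
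$$\delta(\Omega)\le C(N,p,H,L)\,D(\Omega).$$
Consequently, if $u$ solves~\eqref{problem} with $f$ Borel and $1/\Lambda\le f\le\Lambda$, the left-hand side of~\eqref{mainineq} is at most $C\,D(\Omega)^{1/2}$, where $C$ depends only on $N$, $p$, $H$, $\Lambda$ and $\|\nabla u\|_{L^\infty(\partial\Omega)}$.
\end{theorem}

\begin{remark}\label{rem}
The exponents of $\delta(\Omega)$, of $D(\Omega)$ and of the error in the equation are all optimal, see Section~\ref{sec7}. In view of the gradient bound in~\cite[Section~4]{DGPV}, Theorem~\ref{iso} contains the main theorem of~\cite{DGPV}.

In Theorem~\ref{main} one cannot replace $\delta$ by $D$. Removing from $B_1$ a compact set of positive $p$-capacity and zero $\mathcal H^{N-1}$ measure leaves $D=0$, but then $\psi_\Omega$ is not a translate of $\psi_\Omega^*$.

Our constants come in part from compactness arguments and are not explicit.
\end{remark}

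The proof of Theorem~\ref{main} uses the following rigidity result. Part (b) is needed because a discontinuous $f$ could break the symmetry at a very small scale near the maximum of $u$. We write $p':=p/(p-1)$.

\begin{theorem}\label{rigid}
Let $R\in(0,\infty]$, let $F$ be Lipschitz, and let $u\in W^{1,p}_{\rm loc}(B_R)$ satisfy
\begin{equation}\label{limiteq}
-\Delta_p^Hu=h,\qquad 0\le h\le\Lambda,\qquad h\nabla u=\nabla (F(u))\qquad\text{in }B_R.
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(a)] $R<\infty$ and $u\in W^{1,p}_0(B_R)$;
\item[(b)] $R=\infty$, $u\le0$, and
\begin{equation}\label{finite}
\int_{\R^N}\|x\|^{p'}\min\Big\{1,\Big|\frac{\nabla u}{\bar m(\|x\|)}+\nabla\|x\|\Big|^2\Big\}\,dx<\infty
\end{equation}
for a locally Lipschitz function $\bar m(r)$, comparable to $r^{p'-1}$ on $(0,\infty)$, with $r\bar m'/\bar m$ bounded.
\end{enumerate}
Then $u$ is a nonincreasing function of $\|x\|$, strictly decreasing outside the set where it is maximal.
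\end{theorem}

For Theorem~\ref{rigid} we combine a $P$-function and the Pohozaev identity, as in Weinberger~\cite{Wein}, with the Heintze-Karcher argument of Montiel and Ros~\cite{MR} (see~\cite{HLMG} for norms), which we apply to every level set. For Theorem~\ref{main} we start from Talenti's level set computation~\cite{Talenti} and use the spectral gap of the Wulff shape in the spirit of Fuglede~\cite{Fuglede}. The first step of Lemma~\ref{domain} is a sharp quantitative Saint-Venant inequality. For the Laplacian that inequality is due to Brasco, De Philippis and Velichkov~\cite{BDV}, and a proof by level sets is given in~\cite{GMR}.

Section~\ref{sec2} collects the background. Theorem~\ref{rigid} is proved in Section~\ref{sec3}. Section~\ref{sec4} introduces the quantities attached to the level sets. In Section~\ref{sec5} we bound them by a lower order term, and in Section~\ref{sec6} we estimate this term away from the maximum. Section~\ref{sec7} completes the proofs of Theorems~\ref{main} and~\ref{iso}.

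\section{Notation and known facts}\label{sec2}

The constants $c$, $C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $N,p,H,\Lambda$, unless stated otherwise. We set
$$Q:=N+p',\qquad \omega:=|B_1|,\qquad A(r):=N\omega r^{N-1},\qquad \theta:=\frac{x}{\|x\|},\qquad \tc:=\nabla\|x\|.$$
Then $H(\tc)=\theta\cdot\tc=1$, $a(\tc)=\theta$, $D^2H(\tc)\tc=0$ and $\Div\theta=(N-1)/\|x\|$.

Let $\Phi(t):=t^2(1+t)^{p-2}$. By Taylor's formula near $\tc$, strict convexity, and the growth at infinity, for all $\xi\in\R^N$,
\begin{equation}\label{taylor}
\begin{split}
\tfrac1pH(\xi)^p-\theta\cdot\xi+\tfrac1{p'}&\asymp\Phi(|\xi-\tc|),\\
|a(\xi)-\theta-Da(\tc)(\xi-\tc)|&\le C\Phi(|\xi-\tc|).
\end{split}
\end{equation}
Since $\Phi$ is superlinear, for each $\eta>0$,
\begin{equation}\label{young}
st\le\eta\,\Phi(t)+C_\eta s^2\qquad\text{for }0\le s\le C,\ t\ge0.
\end{equation}

\emph{Sets.} If $E$ has finite perimeter and Euclidean outer normal $\nu_E$, we put $\nu:=\nu_E/H(\nu_E)$ and $d\sigma:=H(\nu_E)\,d\mathcal H^{N-1}$ on $\partial^*E$. If $|E|=|B_r|$, then $D(E):=\sigma(\partial^*E)/A(r)-1$, which is nonnegative by the Wulff inequality.

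Fix a smooth nondecreasing function $q$ with $q(\tau)=\tau-1$ on $[0,2]$ and $q$ constant on $[3,\infty)$. Let $q_r(x):=q(\|x\|/r)$ and, for $|E|=|B_r|$,
$$\gamma(E):=r^{-N}\int_{E\Delta B_r}|q_r|\,dx=r^{-N}\int(\one_E-\one_{B_r})\,q_r\,dx .$$
Then $\gamma(E)\le C$ and $|E\Delta B_r|\le Cr^N\sqrt{\gamma(E)}$. If $k$ is bounded and Lipschitz and $Y$ is bounded, then $|k-k(1)|\le C|q|$, and so
\begin{equation}\label{freeze}
\int(\one_E-\one_{B_r})\,k(\|x\|/r)\,Y\,dx=k(1)\int(\one_E-\one_{B_r})\,Y\,dx+O(r^N\gamma(E)).
\end{equation}
For $Y=1$ the first term on the right vanishes.

Neumayer~\cite{Neu}, extending~\cite{FJ}, proved the following for norms such as ours. Every set of finite perimeter with $|E|=\omega$ has a translate for which $\int_{\partial^*E}(1-\theta\cdot\nu)\,d\sigma\le CD(E)$. By the divergence theorem the left-hand side is at least $(N-1)\int_{E\Delta B_1}|1-\|x\|^{-1}|\,dx$. Hence
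\begin{equation}\label{neu}
\gamma(E)\le C\min\{1,D(E)\}\qquad\text{after a translation of }E.
\end{equation}

\emph{Eigenfunctions.} For $0$-homogeneous functions $Y$, the equation
\begin{equation}\label{eigen}
\Div\big(D^2H(\tc)\nabla Y\big)=-\lambda\,Y/\|x\|^2
\end{equation}
is a self-adjoint elliptic eigenvalue problem on $(\partial B_1,\sigma)$. Let $1,Y_1,Y_2,\dots$ be a complete orthogonal system of smooth eigenfunctions. A direct expansion gives
$$D(\{\|x\|<1+\eps Y_i\})=\frac{\eps^2(\lambda_i-N+1)}{2N\omega}\int_{\partial B_1}Y_i^2\,d\sigma+o(\eps^2).$$
Therefore $\lambda_i\ge N-1$ for all $i\ge1$.

\emph{Equations.} Solutions of $-\Delta_p^Hu=h\in L^\infty$ satisfy the Harnack inequality when nonnegative, and interior $C^{1,\alpha}$ estimates. They are $C^{1,\alpha}$ up to a $C^2$ boundary on which they vanish~\cite{Serrin,Tolk,Lieb}. Moreover $a(\nabla u)\in W^{1,2}_{\rm loc}$, so that $h=0$ a.e.\ on $\{\nabla u=0\}$, see~\cite{ACF}. If $h\ge0$, comparison with radial solutions gives the strong minimum principle and Hopf's lemma in Wulff balls.

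We also have, in the sense of distributions,
\begin{equation}\label{stress}
\Div\Big(\partial_iu\,a(\nabla u)-\tfrac1pH(\nabla u)^pe_i\Big)=-h\,\partial_iu .
\end{equation}
To see this, test the equation with $\varphi\,(u(\cdot+\eps e_i)-u)$, where $\varphi\ge0$, use the convexity of $H^p$, and let $\eps\to0^\pm$.

\section{A fundamental inequality and proof of Theorem~\ref{rigid}}\label{sec3}

In this section $u$ is a nonconstant function as in Theorem~\ref{rigid}. We put
$$s:=H(\nabla u),\qquad P:=\frac{s^p}{p'}+F(u).$$
On the regular set $\{s>0\}$ we put $\nu:=-\nabla u/s$, $n:=\nabla H(\nu)$ and $\kappa:=\Div n$.

By~\eqref{stress} and~\eqref{limiteq}, the continuous vector fields
$$S_i:=\partial_iu\,a(\nabla u)-\big(s^p/p-F(u)\big)e_i$$
are divergence free. So, if $E$ is a bounded $C^1$ domain and $u$ is constant on $\partial E$,
\begin{equation}\label{poho}
\int_{\partial E}P\,\nu\,d\sigma=0,\qquad \int_{\partial E}P\,x\cdot\nu\,d\sigma=\int_E\big(NP-(N-1)s^p\big)\,dx .
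\end{equation}

\begin{lemma}\label{reg}
On the regular set, $P$ and $\nu$ are $C^1$, $\nabla u$ is locally Lipschitz, and $n\cdot\nabla P=-s^p\kappa$.
\end{lemma}

\begin{proof}
Near a regular point we may assume $\partial_Nu>0$ and write the level sets as $x_N=\Upsilon(x',t)$, with $\Upsilon\in C^{1,\alpha}$. In the variables $(x',t)$, the identity $\Div S_N=0$ becomes
\begin{equation}\label{hodo}
\sum_{i<N}\partial_i\big(a_i(\nabla u)\big)+\partial_tP=0 .
\end{equation}
This is the equation $\Div\nabla\mathcal W(\nabla\Upsilon)=F'(t)$, where $\mathcal W(z',z_N):=\frac1pH(-z',1)^pz_N^{1-p}$ is smooth with positive definite Hessian for $z_N>0$.

The right-hand side does not depend on $x'$. So the difference quotients of $\Upsilon$ in $x'$ are bounded solutions of homogeneous linear equations in divergence form with uniformly H\"older coefficients. By Schauder theory, $\partial_i\Upsilon\in C^1$ for $i<N$. Hence $\nu\in C^1$, and the $x'$-derivatives of $P$ and of $a(\nabla u)$ are continuous. By~\eqref{hodo}, so is $\partial_tP$.

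It follows that $s$ is locally Lipschitz. The equation $\Div(s^{p-1}n)=h$ and~\eqref{limiteq} give $n\cdot\nabla P=-s^p\kappa$ almost everywhere, hence everywhere.
\end{proof}

Thus $\Sigma_t:=\{u=t,\ s>0\}$ is a $C^2$ hypersurface. The eigenvalues $\kappa_i$ of $dn$ on its tangent space are real and their sum is $\kappa$. Suppose that $\{u>t\}$ is bounded, and set, for $x\in\Sigma_t$,
$$l(x):=\sup\big\{\tau\ge0:\ x-\tau n(x)+B_\tau\subset\{u>t\}\big\},\qquad J(x):=\int_0^{l(x)}\prod_{i=1}^{N-1}(1-\tau\kappa_i)\,d\tau .$$
For $y\in\{u>t\}$ let $\pi_ty$ be a point of $\{u\le t\}$ nearest to $y$ in the norm $\|\cdot\|$. It is unique for a.e.\ $y$, and it is always regular by Hopf's lemma. The area formula for the map $(x,\tau)\mapsto x-\tau n(x)$ gives, as in~\cite{MR,HLMG},
\begin{equation}\label{area}
\int_{\{u>t\}}\varphi(\pi_ty)\,dy=\int_{\Sigma_t}\varphi J\,d\sigma .
\end{equation}
In case (a) this also holds for $t=0$, with $\Sigma_0=\partial B_R$ and $J=R/N$. Since $l\kappa_i\le1$, the arithmetic-geometric mean inequality gives
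\begin{equation}\label{hk}
\kappa_+J\le\frac{N-1}N,\qquad\text{with equality only if }l>0\text{ and }\kappa_i=1/l\text{ for all }i.
\end{equation}

\begin{lemma}\label{fund}
Let $E=\{u>t_0\}$ be bounded and nonempty, with $\nabla u\ne0$ on $\partial E$. Then
\begin{equation}\label{fundineq}
\int_{E\cap\{s>0\}}s^p\Big(\frac{N-1}N-\kappa_+J\Big)dx\ \le\ \mathcal Y(t_0):=\int_{\partial E}P\Big(J-\frac{x\cdot\nu}N\Big)d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in E$ such that $\pi_{t_0}y$ is unique. We claim that
\begin{equation}\label{point}
P(y)-P(\pi_{t_0}y)\le\int_{t_0}^{u(y)}(s^{p-1}\kappa_+)(\pi_ty)\,dt .
\end{equation}
For $t\in[t_0,u(y))$ let $b(t):=\|y-\pi_ty\|$. By the strong minimum principle, $b$ is the continuous inverse of $r\mapsto\min_{y+\overline B_r}u$. Hence, for $t$ in a compact subinterval of $(t_0,u(y))$, the nearest points form a compact subset of the regular set.

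Let $x$ be a nearest point at a level $t_1$, so that $x=y+b(t_1)n(x)$. For $t$ near $t_1$ define $\tau(t)$, near $b(t_1)$, by $u(x_t)=t$, where $x_t:=y+\tau(t)n(x)$. Then $b\le\tau$, with equality at $t_1$. By Lemma~\ref{reg} these upper barriers are locally uniformly $C^{1,1}$. So $b$ is locally semiconcave.

For a decreasing function $\beta(t)$ put $\mathcal E[\beta]:=\frac1{p'}|\beta'|^{-p}+F(t)$, which is increasing in $\beta'$. We have $-1/\tau'(t)=s(x_t)\,\nu(x_t)\cdot n(x)$. Also $\nu(x_t)\cdot n(x)=1+O(|t-t_1|^2)$, because $\nu(x)$ maximizes $\xi\cdot n(x)$ on $\{H=1\}$. By Lemma~\ref{reg},
$$\mathcal E[\tau](t)=P(x_t)+O(|t-t_1|^2)=P(x)+(s^{p-1}\kappa)(x)\,(t-t_1)+o(|t-t_1|).$$
For a.e.\ $t_1$ the derivatives $F'$ and $b''$ exist. At such a point $b'=\tau'$ and $b''\le\tau''$, and therefore
$$\mathcal E[b](t_1)=P(x),\qquad \mathcal E[b]'(t_1)\le(s^{p-1}\kappa)(x).$$
By semiconcavity, $\mathcal E[b]$ is locally of bounded variation and the singular part of its derivative is nonpositive.

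As $t\downarrow t_0$ we have $P(\pi_ty)\to P(\pi_{t_0}y)$. As $t\uparrow u(y)$ we have $\liminf P(\pi_ty)\ge P(y)$. Indeed, $\pi_ty\to y$ if $y$ is regular, and $P(y)=F(u(y))$ otherwise. This proves~\eqref{point}.

We integrate~\eqref{point} over $E$. By~\eqref{area} and the coarea formula,
$$\int_EP\,dx-\int_{\partial E}PJ\,d\sigma\le\int_{E\cap\{s>0\}}s^p\kappa_+J\,dx .$$
Together with the second identity in~\eqref{poho}, this is~\eqref{fundineq}.
\end{proof}

\begin{lemma}\label{decay}
In case (b) there are levels $t_j\to-\infty$ to which Lemma~\ref{fund} applies and for which $\mathcal Y(t_j)\to0$.
\end{lemma}

\begin{proof}
Here the constants may depend on $u$, $F$ and $\bar m$. For $L$ large, replace these functions by $L^{-p'}u(L\,\cdot)$, $L^{-p'}F(L^{p'}\cdot)$ and $L^{1-p'}\bar m(L\,\cdot)$. This divides $\mathcal Y$ by $L^Q$. By the Harnack inequality for $-u$, the rescaled functions are bounded in $C^{1,\alpha}(B_4)$. So~\eqref{finite} gives
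$$L^Q\eps^2\to0\ \text{ as }L\to\infty,\qquad\text{where }\eps:=\|\nabla u+\bar m(\|x\|)\tc\|_{L^2(B_3\setminus B_{1/3})}.$$
By equicontinuity, $\nabla u+\bar m\tc\to0$ uniformly on this annulus. In particular the original function is strictly decreasing along rays outside a large ball and tends to $-\infty$. It suffices to find a level of the rescaled function, close to $\partial B_1$, with $|\mathcal Y|\le C\eps^2$.

\emph{Step 1: a radial solution close to $u$.} By the Poincar\'e inequality there is $V(r)$ with $V'=-\bar m$ such that $u-V(\|x\|)$ is $O(\eps)$ in $W^{1,2}$ of the annulus. Put $P_V:=\bar m^p/p'+F(V)$. We test $\Div S_i=0$ with the components of $\varphi(\|x\|)\|x\|^{1-N}\theta$, where $\varphi\in C^1_c(1/3,3)$. This gives
$$\int\Big(P_V\varphi'-\frac{N-1}r\,\bar m^p\varphi\Big)dr=O(\eps\|\varphi'\|_\infty).$$
Hence $\|P_V-Z_0\|_{L^1}\le C\eps$ for a suitable primitive $Z_0$ of $-(N-1)\bar m^p/r$. Both functions are uniformly Lipschitz, so $Z_0-F(V)\ge c$ for $L$ large.

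Thus $(V,Z_0)$ solves the system
$$W'=-\mu,\qquad Z'=-\frac{N-1}{r}\mu^p,\qquad\text{where }\mu:=\big(p'(Z-F(W))\big)^{1/p},$$
up to an error $O(\eps)$ in $L^1$. The system is Lipschitz near this curve. By Gronwall's lemma it has an exact solution $(W,Z)$ within distance $C\eps$ of $(V,Z_0)$. The corresponding $\mu$ is uniformly Lipschitz and bounded away from zero, and $F'(W)=r^{1-N}(r^{N-1}\mu^{p-1})'$ almost everywhere.

\emph{Step 2: second derivatives.} On $B_2\setminus B_{1/2}$ let $\rho:=W^{-1}(u)$. Since $h=F'(u)$ a.e.\ there, the equation becomes
$$\Delta_p^H\rho=\frac{N-1}\rho+(p-1)\frac{\mu'(\rho)}{\mu(\rho)}\big(1-H(\nabla\rho)^p\big).$$
So $\xi:=\rho-\|x\|$ satisfies
$$\big|\operatorname{tr}\big(Da(\nabla\rho)D^2\xi\big)\big|\le C(|\xi|+|\nabla\xi|),\qquad\|\xi\|_{L^2}\le C\eps .$$
The coefficients are uniformly elliptic and H\"older continuous. The interior $L^{2N}$ estimates give $\|\xi\|_{W^{2,2N}}+\|\xi\|_{C^1}\le C\eps$ on a smaller annulus. By the coarea formula there is $r\in(0.9,1.1)$ with $\int_{\{\rho=r\}}|D^2\xi|^{2N}d\sigma\le C\eps^{2N}$.

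\emph{Step 3: conclusion.} The surface $\{\rho=r\}$ bounds the set $\{u>W(r)\}$, by the minimum principle. On it,
$$P=Z(r)+O(\eps),\quad x\cdot\nu=r+O(\eps),\quad l\le r+C\eps,\quad dn=r^{-1}\mathrm{Id}+O(\eps+|D^2\xi|).$$
Hence $J-x\cdot\nu/N\le C(\eps+|D^2\xi|+|D^2\xi|^{N-1})$. The function on the left has zero integral by~\eqref{area}, so its $L^1$ norm is $O(\eps)$. For the same reason we may replace $P$ by $P-Z(r)$ in $\mathcal Y$. Thus $|\mathcal Y|\le C\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
In case (a), $\mathcal Y(0)=0$. In case (b) we use Lemma~\ref{decay}. In both cases Lemma~\ref{fund} forces equality in~\eqref{hk} at almost every regular point. By continuity and the strong minimum principle, the following then holds at every regular point $x$: we have $\kappa>0$, $dn=\mathrm{Id}/l$ with $l=(N-1)/\kappa$, and $x-ln+B_l\subset\{u>u(x)\}$.

We show that $l$ is locally constant on $\Sigma_t$. A small piece of $\Sigma_t$ is strictly convex, and its support function $k(\xi)$ satisfies $D^2k=l\,D^2H$. Because of the inscribed ball, $k-l(\xi_0)H$ lies above its tangent plane at $\xi_0$ in a neighborhood of $\xi_0$, for every $\xi_0$. If $l$ were not constant, there would be a nonradial segment starting from some $\xi_0$ in whose interior $l<l(\xi_0)$. Then $k-l(\xi_0)H$ would be strictly concave on that segment, a contradiction.

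So $x-ln$ is locally constant too, and $\Sigma_t$ is locally a piece of the boundary of a Wulff ball contained in $\{u>t\}$. By Hopf's lemma the limit points of such a piece are regular. Hence each component of $\Sigma_t$ is a whole Wulff sphere.

Near such a sphere the level sets are spheres $z(t)+\partial B_{l(t)}$. Differentiating their support functions gives $l'+z'\cdot\nu=-1/s$. So, on each sphere, $P$ is a strictly increasing function of $z'\cdot\nu$. Since $\int\nu\,d\sigma=0$ and $\int P\nu\,d\sigma=0$ by~\eqref{poho}, we get $z'=0$.

Consider now a maximal annulus, with center $z$, on which $u=U(\|x-z\|)$ and $U'<0$. Since $h\ge0$, the quantity $r^{N-1}|U'|^{p-1}$ is nondecreasing. Hence the outer radius is infinite in case (b). In case (a) the outer sphere lies in $\{u=0\}$, so it is $\partial B_R$ and $z=0$. If the inner radius is positive, $\nabla u$ vanishes on the inner sphere. Then $h$ has zero integral in the inner ball, and $u$ is constant there.

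Finally, suppose that $z\ne0$ in case (b). Then $|\tc(x-z)-\tc(x)|\ge c/\|x\|$ for large $x$ in an open cone. This contradicts~\eqref{finite}, because $Q>2$.
\end{proof}

\section{Estimates on level sets}\label{sec4}

From now on $|\Omega|=\omega$ and $u$ is $\Lambda$-admissible. Since $h>0$, the critical set of $u$ in $\Omega$ is negligible. By the coarea formula, the distribution function of $u$ is absolutely continuous, with negative derivative at a.e.\ level in $(0,\sup u)$. So $u^*=U(\|x\|)$, where $U$ and its inverse are absolutely continuous. For $r\in(0,1]$ and in $\Omega$ we set
$$m:=-U',\qquad E_r:=\{u>U(r)\},\qquad w:=U^{-1}(u),\qquad G:=-\frac{\nabla u}{m(w)} .$$
Thus $|E_r|=|B_r|$ and $E_1=\Omega$. We put $w:=1$ outside $\Omega$, and $\hat r(x):=\min\{\|x\|,1\}$.

For a.e.\ $r$ the formula
$$\av{\varphi}:=\frac1{A(r)}\int_{\partial^*E_r}\frac{\varphi}{|G|}\,d\mathcal H^{N-1}$$
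defines a probability measure, and
\begin{equation}\label{coarea}
\int_\Omega\varphi\,dx=\int_0^1A\av{\varphi}\,dr,\qquad A\av{X\cdot G}=\int_{E_r}\Div X\,dx .
\end{equation}
The second identity holds, outside a fixed null set of levels, for all Lipschitz fields $X$. For a given bounded field in $W^{1,p}$ it holds for a.e.\ $r$. Testing the equation with $\varphi\in C^1_c(\R^N)$ times a function of $u$, we find for a.e.\ $r$
\begin{equation}\label{flux}
A\,m^{p-1}\av{H(G)^p\varphi}=\int_{E_r}\big(h\varphi-a(\nabla u)\cdot\nabla\varphi\big)\,dx .
\end{equation}

Let
$$g(r):=\av h,\qquad I(r):=\int_{E_r}h\,dx=\int_0^rAg\,d\tau,\qquad \bar m:=(I/A)^{1/(p-1)} .$$
By~\eqref{adm}, $\bar m\asymp r^{p'-1}$ and $|\bar m'|\le C\bar m/r$. The function $g(w)$ is the orthogonal projection of $h$ onto the functions of $u$. Therefore
$$\varrho:=\|h-g(w)\|_{L^2(\Omega)}=\min_f\|\Delta_p^Hu+f(u)\|_{L^2(\Omega)} .$$
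Define $d(r)$ by $1+d:=\av{H(G)^p}$. By~\eqref{flux}, $1+d=(\bar m/m)^{p-1}$. Since $\av{H(G)}=1+D(E_r)$, Jensen's inequality gives
\begin{equation}\label{d}
d\ge D(E_r)\ge0,\qquad \bar m-m\asymp r^{p'-1}\min\{1,d\},\qquad \av{H(\nabla u)^p}=m\,\bar m^{p-1}\le\bar m^p .
\end{equation}
We call a level $r$ \emph{good} if $d(r)\le1$, and \emph{bad} otherwise. We write $\gamma(r):=\gamma(E_r)$ and
$$e:=\min\{1,d\}+\gamma,\qquad \cD:=\int_0^1r^{Q-1}\min\{1,d\}\,dr,\qquad \cL:=\int_0^1r^{Q-1}\gamma\,dr,\qquad \cN:=\cD+\cL .$$
Note that $e\le C$, and that $e\ge1$ on bad levels. Our aim is to prove $\cN\le C(\delta+\varrho^2)$, where $\delta:=\delta(\Omega)$, for a suitable choice of the origin.

\begin{lemma}\label{level}
\begin{enumerate}
\item[(i)] On good levels, $\av{\Phi(|G-\tc|)+q_r^2}\le Ce$. Moreover, every set $E$ of finite perimeter with $|E|=\omega$ satisfies
\begin{equation}\label{excess}
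\int_{\partial^*E}\big(|\nu-\tc|^2+q_1^2\big)\,d\sigma\le C\big(D(E)+\gamma(E)\big).
\end{equation}
\item[(ii)] Let $k(1)=0$ and $\sup|k|+\|k\|_{C^{1,1}([1/2,2])}\le C$. For every $\eta>0$ and a.e.\ $r$,
$$|\av{k(\|x\|/r)}|\le\eta\,e+C_\eta\big(\gamma+\av{q_r^2}\big).$$
\item[(iii)] The function $\gamma$ is locally absolutely continuous in $(0,1]$, and $|\gamma'|\le Ce/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(1/2,2)$ with $\chi(1)=1$ and $0\le\chi\le1-cq^2$. Let $X:=\chi(\|x\|/r)\theta$.

(i) By~\eqref{coarea} and~\eqref{freeze}, $\av{X\cdot G}=1+O(\gamma)$. Hence
$$\Big\langle\chi\Big(\frac{H(G)^p}p-\theta\cdot G+\frac1{p'}\Big)+(1-\chi)\Big(\frac{H(G)^p}p+\frac1{p'}\Big)\Big\rangle_r=\frac dp+O(\gamma).$$
The first claim follows from~\eqref{taylor}. In the same way, with $r=1$, we have $\int_{\partial^*E}(1-X\cdot\nu)\,d\sigma=N\omega D(E)+O(\gamma(E))$, and this gives~\eqref{excess}.

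(ii) We have $|k|\le C|q|$, which settles the case of bad levels. On good levels, $\av{kX\cdot G}=O(\gamma)$ by~\eqref{coarea} and~\eqref{freeze}. Also
$$|k\,(1-X\cdot G)|\le C|q_r|\,(|q_r|+|G-\tc|).$$
We conclude by~\eqref{young} and (i).

(iii) Differentiating the definition of $\gamma$ and using~\eqref{freeze} with $k(\tau)=\tau q'(\tau)$, we get $r\gamma'=N\omega\av{q_r}+O(\gamma)$. Now apply (ii) and (i).
\end{proof}

\begin{lemma}\label{bulk}
For all $r\in(0,1]$,
\begin{gather}
\int_{\R^N}\max\{w,\hat r\}^{p'-2}(w-\hat r)^2\,dx\le C\cL,\label{fubini}\\
\int_0^1\tau^{Q-1}\langle q_\tau^2\rangle_\tau\,d\tau+\int_{\Omega\cap\{\|x\|>2w\}}\hat r^{\,p'}dx\le C\big(\cL+\gamma(1)\big),\label{fubini2}\\
\int_{B_r}|\nabla u|^p\,dx\le C(r^Q+\cN),\label{locen}\\
\int_{B_{1/2}}\|x\|^{p'}\min\Big\{1,\Big|\frac{\nabla u}{\bar m(\|x\|)}+\tc\Big|^2\Big\}dx\le C\cN.\label{tail}
\end{gather}
\end{lemma}

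\begin{proof}
A point $x$ belongs to $E_\tau\Delta B_\tau$ when $\tau$ lies between $w(x)$ and $\hat r(x)$. On the upper half of this interval, $\tau\asymp\max\{w,\hat r\}$ and $|q_\tau(x)|\ge c|\tau-\hat r|/\tau$. So Fubini's theorem gives~\eqref{fubini}.

The first integral in~\eqref{fubini2} is a multiple of $\int_\Omega w^{p'}q(\|x\|/w)^2dx$. Both integrands in~\eqref{fubini2} are then bounded by a constant times the integrand of~\eqref{fubini} plus $(q_1)_+$.

In~\eqref{locen}, the levels $\tau\le2r$ contribute at most $Cr^Q$, by~\eqref{d}. If $\tau>2r$, then $|q_\tau|\ge1/2$ on $B_r$. Hence $\langle|\nabla u|^p\one_{B_r}\rangle_\tau\le C\tau^{p'}e(\tau)$, by Lemma~\ref{level}(i) on good levels and by~\eqref{d} on bad ones.

In~\eqref{tail}, the points with $w/\|x\|\notin(1/2,3/2)$ contribute at most $C\cL$, by~\eqref{fubini}. The remaining points on bad levels contribute at most $C\cD$. At the remaining points on good levels, $m(w)/\bar m(\|x\|)=1+O(d+|q_w|)$, and Lemma~\ref{level}(i) applies.
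\end{proof}

\section{An energy bound}\label{sec5}

We first choose the origin, and we construct a function which vanishes on $\partial\Omega$ and is almost radial. Fix a smooth nonincreasing function $\zeta$ on $[0,1]$, constant on $[0,3/4]$, with $\zeta(r)=1-r$ near $r=1$.

\begin{lemma}\label{domain}
After a translation of $\Omega$ we have $\gamma(\Omega)\le C\delta$. If moreover $\delta\le\delta_0(N,p,H)$, there are a function $\ell\in W^{1,p}_0(\Omega)$ with $0\le\ell\le1$, and a set $S\subset B_{1/3}$, such that $\ell=\zeta(0)$ in $B_{1/3}\setminus S$ and
\begin{equation}\label{ell}
\int_{\R^N}|\ell-\zeta(\hat r)|^2+\int_\Omega\Phi\big(|\nabla\ell-\zeta'(\hat r)\tc|\big)+\int_S\big(1+|\nabla\ell|^p\big)+\int_{\Omega\setminus B_1}\ell\ \le\ C\delta .
\end{equation}
\end{lemma}

\begin{proof}
In this proof the notation of Section~\ref{sec4} refers to $u=\psi_\Omega$. Then $\psi_{B_1}=\psi_0(\|x\|)$, where $\psi_0(r):=\int_r^1\bar m$. So, by~\eqref{d},
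$$\delta=\omega\int_0^1r^N(\bar m-m)\,dr\asymp\cD,\qquad 0\le\psi_0-U\le C\delta\ \text{ on }[1/2,1].$$
Pick $r_0\in(1/2,1)$ with $\min\{1,D(E_{r_0})\}\le C\delta$. By~\eqref{neu} we can translate so that $\gamma(r_0)\le C\delta$. Lemma~\ref{level}(iii) and Gronwall's lemma give $\gamma\le C\delta$ on $[1/2,1]$. This proves the first claim, and also $\int_{1/2}^1e\,dr\le C\delta$.

Define a smooth function $\Psi$ by $\Psi(\psi_0(r))=\zeta(r)$. Let $\ell:=\Psi(\psi_\Omega)$ and $S:=B_{1/3}\cap\{w>1/2\}$. If $\delta$ is small, then $\ell=\zeta(0)$ on $\{w\le1/2\}$. To bound the first three integrals in~\eqref{ell} we distinguish four regions.
\begin{itemize}
\item On $B_1\setminus\Omega$ the integrands that are present are at most $C|q_1|$.
\item On $\{w\le1/2\}$ they are bounded, and they vanish unless $\|x\|>3/4$. This happens on a set of measure at most $C\gamma(1/2)$.
\item The bad levels in $(1/2,1)$ have measure at most $C\delta$, and $\av{1+|\nabla\ell|^p}\le C$ by~\eqref{d}.
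\item On the good levels in $(1/2,1)$,
$$\ell=\zeta(r)+O(\delta),\qquad\nabla\ell=\big(\zeta'(r)+O(\delta+d)\big)G,\qquad|r-\hat r|\le C|q_r|.$$
Also $|q_r|\ge1/3$ on $S$. So Lemma~\ref{level}(i) applies.
\end{itemize}

For the last integral in~\eqref{ell}, note that $\Div((q_1)_+\theta)\ge\one_{B_2\setminus B_1}$ and $|\Omega\setminus B_2|\le C\delta$. Integrating by parts and using~\eqref{young},
\[\int_{\Omega\setminus B_1}\ell\le C\delta+C\int_{\Omega\setminus B_1}q_1\big(1+|\nabla\ell-\zeta'(1)\tc|\big)\le C\delta .\qedhere\]
\end{proof}

We keep this origin from now on, and return to a general admissible $u$.

\begin{lemma}\label{garding}
We have $\cN\le C(\cL+\delta+\varrho^2)$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\delta_0$, since $\cN\le C$. Let
$$V(r):=\int_r^1\bar m\,d\tau\ \text{ for }r\le1,\qquad V(r):=-\bar m(1)q(r)\ \text{ for }r\ge1 .$$
The function $V/\zeta$ is Lipschitz on $[0,1]$, with constant $C$, and its value at $1$ is $\bar m(1)$. Put
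$$v:=\ell\cdot(V/\zeta)(\hat r)\in W_0^{1,p}(\Omega),\qquad \phi:=v-V(\|x\|),\qquad Z:=\nabla v+\bar m(\hat r)\tc .$$
Then $|\phi|\le C$, and $\phi$ and $Z$ vanish a.e.\ in $B_{1/3}\setminus S$. By Lemma~\ref{domain},
\begin{equation}\label{phi}
\int_{\Omega\cup B_1}\phi^2+\int_\Omega\big(\Phi(|Z|)+\Phi(|\nabla\phi|)\big)+\int_S(1+|Z|^p)+\int_{\Omega\setminus B_1}v\le C\delta .
\end{equation}

We expand $H^p/p$ at the point $-\bar m(\hat r)\tc$. The remainder is at most $C\Phi(|Z|)$ outside $B_{1/3}$, and at most $C(1+|Z|^p)\one_S$ inside. Hence
$$\frac1p\int_\Omega H(\nabla v)^p\le-\frac1{p'}\int_\Omega\bar m(\hat r)^p-\int_\Omega\bar m(\hat r)^{p-1}\theta\cdot\nabla v+C\delta .$$
By~\eqref{freeze}, the first integral on the right is $\int_0^1I\bar m\,dr+O(\delta)$. The field $\bar m(\hat r)^{p-1}\theta$ has divergence $g(\|x\|)$ in $B_1$ and bounded divergence outside. Therefore
$$\frac1p\int_\Omega H(\nabla v)^p\le-\frac1{p'}\int_0^1I\bar m\,dr+\int_{B_1}g(\|x\|)\,v+C\delta .$$
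On the other hand, $u$ minimizes $\int(\frac1pH(\nabla v)^p-hv)$ among all $v\in W^{1,p}_0(\Omega)$. By~\eqref{d}, the minimum is $-\frac1{p'}\int_0^1Im\,dr$. We obtain
\begin{equation}\label{three}
c\,\cD\le\frac1{p'}\int_0^1I(\bar m-m)\,dr\le T_1+T_2+T_3+C\delta,
\end{equation}
where
$$T_1:=\int_\Omega(g(w)-h)\,v,\quad T_2:=\int_0^1Ag\,\av{V(r)-V(\|x\|)}\,dr,\quad T_3:=\int_{B_1}g(\|x\|)\phi-\int_\Omega g(w)\phi .$$

In $T_1$ we may replace $v$ by $v-V(w)$. So~\eqref{phi} and~\eqref{fubini} give $T_1\le C\varrho\,(\delta+\cL)^{1/2}$.

For $T_2$ we apply Lemma~\ref{level}(ii) with $k(\tau)=r^{-p'}\big(V(r)-V(r\min\{\tau,2\})\big)$. The truncation at $\tau=2$ produces an error bounded by a multiple of the second integral in~\eqref{fubini2}. Hence $T_2\le C\eta\cN+C_\eta(\cL+\delta)$.

We split $T_3$ according to the argument $r$ of $g$. By~\eqref{phi} and~\eqref{fubini}, the values $r\le1/4$ contribute at most
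$$C|S|+C|E_{1/4}\setminus B_{1/3}|\le C(\delta+\cL).$$
The bad values $r>1/4$ correspond to sets of measure at most $C\cD$, so they contribute at most $C(\cD\delta)^{1/2}$.

For the good values $r>1/4$, fix $\chi_0\in C_c^\infty(0,\infty)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[1/8,2]$. Let $X:=\chi_0(\|x\|)\theta$. By~\eqref{coarea},
$$\int_{\partial B_r}\phi\,d\sigma-A\av\phi=\int(\one_{B_r}-\one_{E_r})\Div(\phi X)\,dx-A\av{\phi\,(1-X\cdot G)} .$$
We have $|1-X\cdot G|\le C(|q_r|+|G-\tc|)$. So the last term contributes at most $C\eta\cN+C_\eta\delta$, by~\eqref{young} and Lemma~\ref{level}(i). The other term contributes at most
$$C\int_{\Omega\cup B_1}b\,(|\phi|+|\nabla\phi|),\qquad b(x):=\big|\{r\in(1/4,1):x\in E_r\Delta B_r\}\big|.$$
By~\eqref{fubini}, $\int b^2\le C\cL$. On $B_1\setminus\Omega$ we have $b\le|q_1|$ and $|\nabla\phi|\le C$. By~\eqref{young} and~\eqref{phi}, this last contribution is at most $C(\cL+\delta)$.

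We insert these bounds in~\eqref{three} and choose $\eta$ small.
\end{proof}

\section{Estimates away from the maximum}\label{sec6}

It remains to bound $\cL$. We first show that, up to a small error, $\gamma$ is controlled by finitely many Fourier coefficients.

\begin{lemma}\label{modes}
For every $\eta>0$ there is $j\in\mathbb N$ with the following property. If $E$ has finite perimeter, $|E|=\omega$ and $\gamma(E)\le1/j$, then
$$\gamma(E)\le\eta\min\{1,D(E)\}+j\sum_{i=1}^j\Big(\int_EY_i\,dx\Big)^2 .$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence of sets $E$ with $0<\eps^2:=\gamma(E)\to0$, $D(E)\le\eps^2/\eta$, and $\int_EY_i=o(\eps)$ for each $i$. The left-hand side of~\eqref{excess} is then $O(\eps^2)$, with constants depending on $\eta$. So the function $q_1^2\one_{E\Delta B_1}$ has total variation $O(\eps^2)$. By the Sobolev inequality, the part of $E\Delta B_1$ outside $B_{3/2}\setminus B_{1/2}$ has measure $O(\eps^{2N/(N-1)})=o(\eps^2)$.

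For $\vartheta\in\partial B_1$ and $k=0,1$, let
$$\Gamma_k(\vartheta):=\int_{1/2}^{3/2}(\one_E-\one_{B_1})(\tau\vartheta)\,(\tau-1)^k\tau^{N-1}d\tau .$$
Then $\Gamma_0^2\le C\Gamma_1$ and $\int\Gamma_1\,d\sigma=(1+o(1))\eps^2$. In polar coordinates, the angular derivatives of $\one_E$ are measures bounded by $C|\nu-\tc|\,\sigma$. By~\eqref{excess} and the Cauchy-Schwarz inequality, $\Gamma_0/\eps$ and $\Gamma_1/\eps^2$ are bounded in $BV(\partial B_1)$. Along a subsequence they converge in $L^1$. The first limit is orthogonal to $1$ and to every $Y_i$, so it is zero. The second limit has integral one.

The positive part of the radial derivative of $\one_E$ is bounded by $C(\theta\cdot\nu)_-\,\sigma\le C|\nu-\tc|^2\sigma$. By slicing, $\tau\mapsto\one_E(\tau\vartheta)$ is nonincreasing in $(1/2,3/2)$ for all $\vartheta$ outside a set of measure $O(\eps^2)$. For such $\vartheta$ we have $\Gamma_1\le C\Gamma_0^2$. Hence $\Gamma_1/\eps^2\to0$ in measure, a contradiction.
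\end{proof}

Next we show that each Fourier coefficient solves, up to quadratic errors, an ordinary differential equation which obeys the maximum principle, whatever the nonlinearity is. Let
$$r_*:=\cN^{1/Q}.$$

\begin{lemma}\label{ode}
Let $Y=Y_i$ with $i\ge1$, and let $\alpha(r):=A(r)^{-1}\int_{E_r}Y\,dx$. Then, for $r\in(0,1]$,
\begin{equation}\label{alpha}
|\alpha(r)|\le C_i\Big(\sqrt\delta+r_*^{Q-1}r^{2-Q}+\varrho\,r^{(1-N)/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Here the constants depend also on $i$, and $\lambda=\lambda_i$. Let $\varphi_r:=\chi_0(\|x\|/r)Y$, with $\chi_0$ as in the proof of Lemma~\ref{garding}, and
$$\beta(r):=\frac1{I(r)}\int_{E_r}\big(h\varphi_r-a(\nabla u)\cdot\nabla\varphi_r\big)\,dx .$$
Both $\alpha$ and $\beta$ are locally absolutely continuous. We use~\eqref{coarea}, and~\eqref{flux} with $\varphi_r$ and with $\partial_r\varphi_r$. For a.e.\ $r$ this gives
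\begin{gather*}
\alpha'+\frac{N-1}r\alpha=\av Y,\qquad \beta=\frac{\av{H(G)^p\varphi_r}}{1+d},\\
(I\beta)'=A\av{h\varphi_r}+\frac I{1+d}\,\av{a(G)\cdot\nabla\varphi_r+H(G)^p\partial_r\varphi_r}.
\end{gather*}
In particular $\alpha/r$, $\alpha'$, $\beta$ and $r\beta'$ are bounded.

Let $r$ be a good level. By Lemma~\ref{level}(i), $\av{\varphi_r}=\av Y+O(e)$. We have $\theta\cdot\nabla Y=0$, and $Y$ has zero mean on $\partial B_1$. So~\eqref{coarea}, \eqref{freeze} and~\eqref{eigen} give
$$\av{\varphi_r\,\theta\cdot G}=\frac{N-1}r\alpha+O(e),\qquad \av{\chi_0\,D^2H(\tc)\nabla Y\cdot G}=-\frac\lambda{r^2}\alpha+O\Big(\frac er\Big).$$
Write $\Phi=\Phi(|G-\tc|)$. The derivative of $\chi_0(\|x\|/r)$ is supported where $|q_r|\ge1/2$. Hence~\eqref{taylor} gives
\begin{gather*}
H(G)^p=p\,\theta\cdot G-(p-1)+O(\Phi),\\
a(G)\cdot\nabla\varphi_r+H(G)^p\partial_r\varphi_r=\chi_0\,D^2H(\tc)\nabla Y\cdot G+O\big((\Phi+q_r^2)/r\big).
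\end{gather*}
Put $e_h(r):=\av{|h-g(r)|}$. Combining these formulas, and using $I'=Ag$ and $A\asymp I/r$, we obtain
$$\beta=\frac{N-1}r\alpha-(p-1)\alpha'+O(e),\qquad \beta'=p\,\frac{I'}I\,\alpha'-\frac\lambda{r^2}\alpha+O\Big(\frac{e+e_h}r\Big).$$
These two relations also hold on bad levels, because $e\ge1$ there.

Let $y:=\frac1{p-1}\big(\frac{N-1}r\alpha-\beta\big)$ and $\varpi:=A\bar m^p\asymp r^{Q-1}$. Since $(p-1)\varpi'/\varpi=pI'/I-(N-1)/r$, we find
$$\alpha'=y+O(e),\qquad(\varpi y)'=\bar\lambda\,\frac{\varpi\alpha}{r^2}+O\big(r^{Q-2}(e+e_h)\big),\qquad \bar\lambda:=\frac{\lambda-N+1}{p-1}\ge0 .$$

Splitting the integral at $r_*$ and using $e\le C$, we have $\int_0^1r^{Q-2}e\,dr\le Cr_*^{Q-1}$. Let $z(r):=\alpha(1)-\int_r^1y$. Then
\begin{equation}\label{az}
|\alpha-z|\le C\int_r^1e\,d\tau\le Cr_*^{Q-1}r^{2-Q}.
\end{equation}
Moreover $(\varpi z')'=\bar\lambda\,\varpi z/r^2+\mathcal R$. By the first inequality in~\eqref{az}, Fubini's theorem and the Cauchy-Schwarz inequality,
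$$\int_0^r|\mathcal R|\,d\tau\le C\big(r_*^{Q-1}+\varrho\,r^{p'-1+N/2}\big).$$
Let $(r_-,r_+)$ be a component of $\{z>0\}$. Then $\varpi z'\ge0$ at $r_-$. When $r_-=0$ this holds in the limit, because $y$ is bounded. Since $\bar\lambda\ge0$, it follows that
$$z'\ge-C\big(r_*^{Q-1}r^{1-Q}+\varrho\,r^{-N/2}\big)\qquad\text{in }(r_-,r_+).$$
Also $z(r_+)\le|\alpha(1)|\le C|\Omega\Delta B_1|\le C\sqrt\delta$. Integrating from $r$ to $r_+$ bounds $z(r)$ by the right-hand side of~\eqref{alpha}. The same argument applies to $-z$, and~\eqref{az} completes the proof.
\end{proof}

\begin{lemma}\label{core}
There are constants $K$ and $C$, depending only on $N,p,H,\Lambda$, such that
$$\cN\le C\Big(\delta+\varrho^2+\int_0^{\min\{1,Kr_*\}}r^{Q-1}\gamma\,dr\Big).$$
\end{lemma}

\begin{proof}
We may assume $r_*>0$. Let $\eta>0$, and let $j$ be given by Lemma~\ref{modes}. For $r\ge Kr_*$, Lemma~\ref{level}(iii) gives
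$$\gamma(r)\le\frac Cr\int_{r/2}^re\,d\tau\le CK^{-Q}.$$
So Lemma~\ref{modes} applies to $E_r/r$ if $K$ is large. Together with~\eqref{d} and~\eqref{alpha}, it yields
$$\int_{\min\{1,Kr_*\}}^1r^{Q-1}\gamma\,dr\le\eta\,\cD+C_\eta\big(\delta+\varrho^2+K^{2-Q}\cN\big).$$
We insert this in Lemma~\ref{garding}, and choose first $\eta$ small and then $K$ large.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{iso}}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{main}]
We take as $x_0$ the origin chosen in Lemma~\ref{domain}. We claim that
\begin{equation}\label{goal}
\cN\le C(\delta+\varrho^2).
\end{equation}
Suppose that~\eqref{goal} fails. Then there are sets $\Omega_j$ and admissible functions $u_j$ with $\delta_j+\varrho_j^2=o(r_j^Q)$, where $r_j:=\cN_j^{1/Q}\in(0,C]$. We pass to subsequences freely, and assume $1/r_j\to R\in(0,\infty]$. By Lemma~\ref{core},
$$\int_0^{\min\{1/r_j,K\}}r^{Q-1}\gamma_j(r_jr)\,dr\ge c .$$
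By dominated convergence, we reach a contradiction once we show that
\begin{equation}\label{want}
\gamma_j(r_jr)\to0\qquad\text{for every }r\in(0,R).
\end{equation}

\emph{Step 1: compactness.} Let
$$v_j(x):=r_j^{-p'}\big(u_j(r_jx)-\sup u_j\big),\qquad \tilde h_j(x):=(h_j\one_{\Omega_j})(r_jx).$$
Let $E^j_r$ be the superlevel set of $v_j$ with measure $|B_r|$. Then $-\Delta_p^Hv_j=\tilde h_j$ in $\Omega_j/r_j$, and $-Cr^{p'}\le v_j\le0$ in $E_r^j$.

The sets $E_r^j$ lose no mass in the limit. If $R<\infty$, this follows from $|\Omega_j\Delta B_1|\to0$. If $R=\infty$, then~\eqref{fubini} gives $|E^j_r\setminus B_L|\le CL^{-p'}$ for $2r\le L\le1/r_j$.

By~\eqref{locen} (or by~\eqref{d} if $R<\infty$) and the Poincar\'e inequality, $v_j$ is bounded in $W^{1,p}_{\rm loc}(\R^N)$. So $v_j\to v\le0$ weakly and almost everywhere, and $\tilde h_j\to h$ weakly-$*$ in $L^\infty$. If $R<\infty$, then $v$ is constant outside $B_R$, so it belongs to $W^{1,p}_0(B_R)$ up to an additive constant.

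\emph{Step 2: the limit equation.} Let $\chi_j(x):=\ell_j(r_jx)/\zeta(r_j\|x\|)$, with $\ell_j$ from Lemma~\ref{domain}. These functions are locally uniformly bounded in $B_R$, and $\chi_j\to1$ in $W^{1,p}_{\rm loc}(B_R)$. For $R<\infty$ this follows from the first two terms in~\eqref{ell}. For $R=\infty$ it follows from the third, because $r_j^{-N}\delta_j\to0$.

Let $0\le\varphi\in C_c^\infty(B_R)$. Then $\chi_j\varphi\arctan(v_j-v)$ is an admissible test function, and as in~\cite{BM} we get
$$\int\chi_j\varphi\,\frac{\big(a(\nabla v_j)-a(\nabla v)\big)\cdot\nabla(v_j-v)}{1+(v_j-v)^2}\,dx\to0 .$$
By strict monotonicity, $\nabla v_j\to\nabla v$ almost everywhere in $B_R$, hence in $L^1_{\rm loc}(B_R)$. Testing with $\chi_j\varphi$ now gives $-\Delta_p^Hv=h$ in $B_R$.

After rescaling, $g_j(w_j)$ takes the form $f_j(v_j)$, with $0\le f_j\le\Lambda$. These functions also converge weakly-$*$ to $h$ in $B_R$, because $r_j^{-N}\varrho_j^2\to0$. The primitives $F_j(t):=\int_0^tf_j$ converge locally uniformly to a Lipschitz function $F$. Passing to the limit in $\nabla(F_j(v_j))=f_j(v_j)\nabla v_j$, we see that $v$ satisfies~\eqref{limiteq}.

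If $R=\infty$, the functions $r_j^{1-p'}\bar m_j(r_j\,\cdot)$ converge locally uniformly to some $\bar m$ as in Theorem~\ref{rigid}(b). Then~\eqref{tail} and Fatou's lemma give~\eqref{finite}. So, in both cases, Theorem~\ref{rigid} applies to $v$.

\emph{Step 3: proof of~\eqref{want}.} Fix $r<R$, and let $t$ be a limit point of the levels that define the sets $E^j_r$. By Step 1 and~\eqref{adm},
$$|\{v>t\}|\le|B_r|\le|B_R\cap\{v\ge t\}|,\qquad\int_{B_R\cap\{v\ge t\}}h\,dx\ge\frac{|B_r|}\Lambda .$$
Suppose that $v$ is maximal on a ball of positive radius. Taking $r$ smaller than that radius gives $t=\max v$. This is impossible, since $h=0$ in that ball. So $v$ is a strictly decreasing function of $\|x\|$ in $B_R$. It follows that $|E_r^j\Delta B_r|\to0$ for every $r<R$. This proves~\eqref{want}, and hence~\eqref{goal}.

\emph{Step 4: conclusion.} Since $m\le\bar m\le Cr^{p'-1}$, inequality~\eqref{fubini} gives
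$$\int_{\R^N}|u-u^*|^2=\int_{\R^N}|U(w)-U(\hat r)|^2\le C\cL .$$
By~\eqref{d},
$$0\le\int_{\R^N}\big(H(\nabla u)^p-H(\nabla u^*)^p\big)=\int_0^1Am\,(\bar m^{p-1}-m^{p-1})\,dr\le C\cD .$$
Finally, by the triangle inequality, Lemma~\ref{level}(i) and~\eqref{d},
\begin{align*}
\int_{\R^N}|\nabla u-\nabla u^*|&\le C\int_0^1\Big(A\av{|mG-\bar m\tc|}+|\bar m'|\,|E_r\Delta B_r|+A(\bar m-m)\Big)dr+C|\Omega\Delta B_1|\\
&\le C\int_0^1r^{Q-2}\sqrt e\,dr+C\sqrt\delta\ \le\ C\big(\sqrt\cN+\sqrt\delta\,\big).
\end{align*}
These three bounds and~\eqref{goal} give~\eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Write $D=D(\Omega)$, $\psi=\psi_\Omega$ and $s=H(\nabla\psi)$. The constants may depend on $L$. Comparing $\psi$ with its translates gives $|\nabla\psi|\le L$ in $\Omega$. By~\eqref{neu} we may assume $\gamma(\Omega)\le CD$.

Let $X$ be a fixed smooth field with compact support which equals $x$ in $B_2$, and let $k:=X\cdot\nu$. Since $|\Omega\setminus B_2|\le CD$, the divergence theorem, \eqref{excess} and~\eqref{stress} give
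$$\int_{\partial\Omega}k\,d\sigma=N\omega+O(D),\qquad\int_{\partial\Omega}(k-1)^2d\sigma\le CD,\qquad\int_{\partial\Omega}s^pk\,d\sigma=Q\int_\Omega\psi\,dx+O(D).$$
Let $y:=s^{p-1}$ and $y_0:=1/N$. Then $\int_{\partial\Omega}(y-y_0)\,d\sigma=-\omega D$. Since $y\le C$, convexity and Young's inequality give
\begin{align*}
y^{p'}k&\ge y_0^{p'}k+p'y_0^{p'-1}(y-y_0)+c(y-y_0)^2-C|y-y_0|\,|k-1|\\
&\ge y_0^{p'}k+p'y_0^{p'-1}(y-y_0)-C(k-1)^2 .
\end{align*}
Integrating over $\partial\Omega$, we find
$$Q\int_\Omega\psi\,dx\ge N\omega\,y_0^{p'}-CD=Q\int_{B_1}\psi_{B_1}\,dx-CD .$$
This is the first claim. For the second, the comparison principle gives $\psi\le\Lambda^{1/(p-1)}u$. So we can take $L=\Lambda^{1/(p-1)}\|\nabla u\|_{L^\infty(\partial\Omega)}$ and apply Theorem~\ref{main}.
\end{proof}

\begin{remark}[Optimality]
Let $Y\ne0$ be smooth and $0$-homogeneous, and orthogonal in $L^2(\partial B_1,\sigma)$ to the constants and to the components of $\tc$. Up to second order, the radial function of a Wulff ball close to $B_r$ is a combination of $1$ and these components. So, for $r\in[1/2,1]$ and $\eps$ small, the set $\{\|x\|<r+\eps Y\}$ differs in measure by at least $c|\eps|$ from every Wulff ball.

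Let $\Omega_\eps:=\{\|x\|^N<1+N\eps Y\}$. Then $|\Omega_\eps|=\omega$ and $\delta(\Omega_\eps)\le CD(\Omega_\eps)\le C\eps^2$. By comparison and boundary Schauder estimates, its torsion function $u$ is $O(\eps)$-close in $C^1$, near the boundary, to the explicit radial profile $\psi_0(\|x\|)$. So for small $t$ the set $\{u>t\}$ has radial function $\psi_0^{-1}(t)+\eps Y+O(\eps t+\eps^2)$. Integrating over a small fixed range of $t$ gives
$$\|u-u^*(\cdot-x_0)\|_{L^1}\ge c\,\eps\qquad\text{for every }x_0 .$$
Hence the exponent $1/2$ cannot be increased, for $\delta$ or for $D$.

In $\Omega=B_1$, take $u=\psi_{B_1}+\eps\varphi(\|x\|)Y$ with $0\ne\varphi\in C_c^\infty(1/2,1)$. Then $-\Delta_p^Hu=1+O(\eps)$, and the same lower bound holds. So the linear dependence on the error in the equation is optimal as well.
\end{remark}

\end{document}
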